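\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Uu}{\mathcal U}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\epsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\renewcommand{\thesubsection}{\thetheorem}

\title{The geometry of genus-$g$ helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A properly embedded minimal surface with finite positive genus and one end
is asymptotic to a helicoid. Suppose that it contains two straight lines.
We prove, for every genus: the surface meets the helicoid only in those
lines if and only if the lines disconnect the surface. They always do so in
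genus two. They also do so whenever the surface is hyperelliptic, and in
that case it is enough to assume one line. This extends the genus-one
theorem of Hoffman and White.
\end{abstract}
\keywords{embedded minimal surface, helicoid, Plateau problem, Jacobi field}
\subjclass[2020]{Primary: 53A10; Secondary: 49Q05}
\maketitle

\section{Introduction and Statement of Results}

By a {\em genus-$g$ helicoid} we mean a connected, properly embedded minimal
surface $\Ss\subset\RR^3$ with one end and finite genus $g\ge1$. By theorems
of Bernstein and Breiner \cite{BB1} and of Meeks and P\'erez \cite{MP}, $\Ss$
is conformally a compact Riemann surface $\overline\Ss$ minus a point
$\infty$, and after a similarity it is asymptotic to the helicoid
\[
 H=\{(r\cos\theta,\,r\sin\theta,\,\theta): r,\theta\in\RR\}.
\]
Let $X$, $Y$, $Z$ be the coordinate axes. If $\Ss$ contains two straight
lines, the similarity can be chosen so that they are $X$ and $Z$
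(Proposition~\ref{end}). We then call $\Ss$ {\em symmetric}. Following
\cite{BB2}, we call $\Ss$ {\em hyperelliptic} if $\overline\Ss$ has a
holomorphic involution with $2g+2$ fixed points, one of which is $\infty$.

Symmetric examples of genus one were constructed in \cite{WHW} and
\cite{HW1}. Hoffman, Traizet and White \cite{HTW} constructed symmetric,
hyperelliptic examples of every genus. Their examples are built so that
\begin{equation}\label{property}
\begin{aligned}
 &\text{$\Ss\cap H=X\cup Z$, and}\\
 &\text{$\Ss\setminus H$ has two congruent components, one on each side of $H$.}
\end{aligned}
\end{equation}
Hoffman and White \cite[Theorem~2.5]{HW2} proved that every symmetric
genus-one helicoid satisfies \eqref{property}. That theorem is one of the
steps in the recent proof by Ji, Liu, Xie and Yang \cite{JLXY} that the
symmetric genus-one helicoid is unique. For $g\ge2$, as far as we know,
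\eqref{property} has been established only for surfaces constructed to
satisfy it.

A necessary condition for \eqref{property} is that $X\cup Z$ disconnect
$\Ss$. In Theorem~\ref{main} we prove that this topological condition is
sufficient:

\smallskip
{\em A symmetric genus-$g$ helicoid satisfies \eqref{property} if and only
if $\Ss\setminus(X\cup Z)$ is disconnected.}
\smallskip

\noindent
The same theorem describes how $\Ss$ meets the helicoids obtained by
rotating $H$ about $Z$. In Theorem~\ref{automatic} we remove the condition in
two cases:

\smallskip
{\em Up to similarity, \eqref{property} holds for every genus-two helicoid
that contains two lines, and for every hyperelliptic genus-$g$ helicoid that
contains one line.}
\smallskip

\noindent
It follows that every symmetric genus-two helicoid is hyperelliptic in the
above sense, that is, its end is a Weierstrass point
(Corollary~\ref{lowgenus}).

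As in \cite{HW2}, where the method is related to that of Hardt and Rosenberg
\cite{HR}, we apply the maximum principle to $\theta-z$, where $\theta$ is the
polar angle about $Z$. In genus one the components of
$\Ss\setminus(X\cup Z)$ are disks, so $\theta$ is single-valued on them. In
higher genus they contain essential loops, and the main problem is to show
that no such loop winds around $Z$. To do so, in Section~\ref{barrier} we
span the axes by a least-area surface on one side of $\Ss$, and we use the
Jacobi field generated by dilations to show that this surface falls into two
pieces. Linking numbers then determine all the winding numbers. The use of a
minimal surface as a barrier for the Plateau problem goes back to Meeks and
Yau \cite{MY}; it was applied to hyperelliptic helicoids, for a different
purpose, in \cite{BB2}. Stable surfaces bounded by a single line were
studied by P\'erez \cite{P}.

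In Section~\ref{oneline} we show that neither $X$ nor $Z$ alone can
disconnect $\Ss$. For $X$, the proof uses the conservation of the flux of a
Killing field (see \cite{KKS}). Section~\ref{asymptotics} contains the
estimates on the end that are used throughout.

We do not decide whether $X\cup Z$ can fail to disconnect a symmetric
helicoid. If it can, the example has genus at least three and is not
hyperelliptic. Our arguments do not cover surfaces without lines, or periodic
surfaces.

\section{Structural properties of symmetric genus-$g$ helicoids}

Let $O$ be the origin, and let $X^\pm$ and $Z^\pm$ be the open rays of $X$ and
$Z$. Let $\rho_X$, $\rho_Y$, $\rho_Z$ be the rotations by $\pi$ about the
axes. If $\Ss$ is symmetric, then by Schwarz reflection all three preserve
$\Ss$. The rotations $\rho_X$ and $\rho_Z$ reverse the orientation of $\Ss$
and exchange the two components of $\RR^3\setminus\Ss$. The rotation $\rho_Y$
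preserves the orientation and each component.

\stepcounter{theorem}
\subsection{Coordinates on the end, and the function $F$}

The following proposition is proved in Section~\ref{asymptotics}, which is
independent of the other sections.

\begin{proposition}\label{end}
Let $\Ss$ be a genus-$g$ helicoid that contains two straight lines. After a
similarity, the lines are $X$ and $Z$, and the end of $\Ss$ has a conformal
parametrization
\[
 \zeta=t+is\mapsto(r\cos\theta,\,r\sin\theta,\,t),\qquad
 r=e^{a}\sinh s,\quad \theta=t+b,\qquad |\zeta|\ge R_0.
\]
The smooth functions $a$ and $b$ are even in $s$; moreover $a$ is even and $b$
is odd in $t$. They are $O(|\zeta|^{-1})$, and their first and second
derivatives are $O(|\zeta|^{-2})$.
\end{proposition}

Thus on the end, $X$ is $\{t=0\}$, $Z$ is $\{s=0\}$, and $\rho_Y$ is
$\zeta\mapsto-\zeta$. Note that $r$ has the sign of $s$. Unless otherwise
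stated, $\Ss$ is symmetric and is parametrized in this way.

Let $H_\alpha$ be the image of $H$ under rotation by $\alpha$ about $Z$. Off
$Z$, it is the set where $\theta-z\equiv\alpha$ mod $\pi$. Define
\[
 F:\Ss\setminus Z\to\RR/\pi\ZZ,\qquad F=\theta-z.
\]

\begin{lemma}\label{F}
The map $F$ extends analytically to $\Ss$. It vanishes on $X$, tends to $0$ at
infinity, and satisfies $F\circ\rho_Z=F$ and $F\circ\rho_X=-F$. At each point
$p$, the leading Taylor term of $F-F(p)$ is a product of $m+1$ pairwise
independent real linear forms, for some $m=m(p)\ge0$.
\end{lemma}

In particular $F$ has no local extrema, its critical points are isolated, and
its gradient has index $-m(p)$ at $p$. We call $m(p)$ the multiplicity of the
critical point.

\begin{proof}
If two distinct minimal surfaces are tangent at a point and are written as
graphs over the tangent plane, the leading term of the difference of the two
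functions is a homogeneous harmonic polynomial. Applied to $\Ss$ and
$H_{F(p)}$, this proves the last assertion when $p\notin Z$.

If $p\in Z$, translate along $Z$ and rotate about $Z$ so that $p=O$ and the
tangent plane is $\{y=0\}$. Locally $\Ss$ is a graph $y=x\phi(x,z)$ with $\phi$
analytic, and $H$ is the graph $y=x\tan z$. Hence $F=\arctan\phi-z$ is
analytic, and it is a nonvanishing function times $(x\phi-x\tan z)/x$. So the
last assertion holds at $p$ as well. On the end $F=b$, and the remaining
assertions are immediate.
\end{proof}

\stepcounter{theorem}
\subsection{Removal of the axes leaves at most two domains}

Let $\Uu=\Ss\setminus(X\cup Z)$. The first lemma below uses
Theorem~\ref{neither}, whose proof depends only on Proposition~\ref{end} and
Lemma~\ref{F}.

\begin{lemma}\label{two}
If $\Uu$ is disconnected, it has exactly two components, $D$ and
$D'=\rho_XD=\rho_ZD$. Each is invariant under $\rho_Y$.
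\end{lemma}

\begin{lemma}\label{count}
If $\Uu$ is connected, then $g\ge3$ and $\Ss\cap Y$ has at most $2g-3$ points.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{two}]
Crossing $X$ leads from any component of $\Uu$ to its image under $\rho_X$.
By Theorem~\ref{neither}, $\Ss\setminus Z$ is connected. Hence if $D$ is one
component, the only other is $\rho_XD$. Since $\Ss\setminus X$ is connected,
the other component is also $\rho_ZD$. Thus $\rho_YD=\rho_X\rho_ZD=D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
The set $X\cup Z\cup\{\infty\}$ is a graph in $\overline\Ss$ with two vertices
and four edges, so $\chi(\Uu)=4-2g$. The points of $\Uu\cap Y$ are the fixed
points in $\Uu$ of the holomorphic involution $\rho_Y$. They are finite in
number and are paired by $\rho_Z$; let there be $2n$ of them. The rotations
$\rho_X$ and $\rho_Z$ have no fixed points in $\Uu$. Hence the quotient $Q$ of
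$\Uu$ by $\{I,\rho_X,\rho_Y,\rho_Z\}$ is a connected, noncompact surface, and
by the Riemann--Hurwitz formula
\begin{equation}\label{RH}
 4\chi(Q)=4-2g+2n.
\end{equation}
Since $\Uu$ is connected and $\rho_Z$ reverses its orientation, $Q$ is
nonorientable. Therefore $\chi(Q)\le0$, with equality only if $Q$ is a
M\"obius band. Thus $n\le g-2$, which is the bound on $\Ss\cap Y$ and shows
that $g\geq 2$. If $g=2$, then $n=0$ and $\Uu$ is a connected, unbranched cover
of a M\"obius band with a noncyclic deck group. That is impossible.
\end{proof}

When $\Uu$ is disconnected, we let $D$ be the component that contains the
quadrants $\{t,s>0\}$ and $\{t,s<0\}$ of the end. It lies along exactly one
side of each of the four rays $X^\pm$, $Z^\pm$, and near $O$ it occupies two
opposite quadrants of $\Ss$.

\stepcounter{theorem}
\subsection{The decomposition theorem in arbitrary genus}

\begin{theorem}\label{main}
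Let $\Ss$ be a symmetric genus-$g$ helicoid. Then $\Ss\cap H=X\cup Z$ if and
only if $\Ss\setminus(X\cup Z)$ is disconnected. In that case:
\begin{enumerate}[\upshape 1.]
\item $\Ss\setminus(X\cup Z)$ has exactly two components. They are congruent,
and they lie on opposite sides of $H$.
\item For $0<\alpha<\pi$, $\Ss\cap H_\alpha$ is the union of $Z$ and the
compact set $F^{-1}(\alpha)$.
\item $F$ has exactly $2g-2$ critical points, counted with multiplicity. Hence
$F^{-1}(\alpha)$ is a finite union of disjoint smooth closed curves for all
but at most $2g-2$ values of $\alpha\in(0,\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The rotation $\rho_Z$ preserves $\Uu$ and exchanges the two sides of $H$. So
if $\Uu$ misses $H$, it is disconnected. From now on assume that $\Uu$ is
disconnected.

\smallskip
Claim 1: If $c$ is a closed curve in $\Ss\setminus Z$, then up to sign its
winding number about $Z$ equals its intersection number with $X^+$ in $\Ss$.

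\begin{proof}[Proof of Claim 1]
Take a large ball $\BB$ centered at $O$ with $c$ in its interior. Let
$\Gamma^+\subset\Ss$ be the closed curve made of $X^+\cap\BB$, $Z^+\cap\BB$,
the point $O$, and the arc in which $\partial\BB$ meets the quadrant
$\{t,s>0\}$. By Proposition~\ref{bounds}, $\Gamma^+$ bounds in $\overline W$,
where $W$ is one of the components of $\RR^3\setminus\Ss$. Then
$\rho_X\Gamma^+$ bounds in the closure of the other component, $W'$.

Push $c$ slightly into $W$ and into $W'$ to get curves $c_W$ and $c_{W'}$.
Their linking numbers satisfy
\[
 \lk(c_{W'},\Gamma^+)=0,\qquad \lk(c_W,\rho_X\Gamma^+)=0.
\]
In the cycle $\Gamma^+-\rho_X\Gamma^+$ the segments of $X^+$ cancel. What
remains is $Z\cap\BB$, closed up by an arc in $\partial\BB$. So up to sign the
winding number of $c$ is
\[
 \lk(c_W,\Gamma^+-\rho_X\Gamma^+)=\lk(c_W,\Gamma^+)-\lk(c_{W'},\Gamma^+).
\]
The right side counts, with signs, the intersections of $\Gamma^+$ with the
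thin band between $c_W$ and $c_{W'}$. These are the crossings of $c$ with
$\Gamma^+$ in $\Ss$, and they all lie on $X^+$.
\end{proof}

By Claim 1, the polar angle $\theta$ has a single-valued branch on $D$. Choose
the branch that vanishes on $X^+$. On $X^-$ it equals $k\pi$ for some odd
integer $k$. Let $\delta$ be an arc from $(1,0,0)$ to $(-1,0,0)$ with interior
in $D$. The closed curve $\delta+\rho_Z\delta$ winds $k$ times about $Z$ and
crosses $X^+$ exactly once. By Claim 1, $k=\pm1$.

\smallskip
Claim 2: $F^{-1}(0)=X$.

\begin{proof}[Proof of Claim 2]
Compactify $D$ by adding the four rays, one point for each of its two corners
at $O$, and one point at infinity for each of its two quadrants in the end. By
Lemma~\ref{F}, the real-valued function $\theta-z$ extends continuously to
this compact space. Its values on $X^\pm$, at the corners and at infinity are
$0$ and $k\pi$.

Its maximum and minimum cannot be attained on $D\cup Z^+\cup Z^-$. Indeed,
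since $F\circ\rho_Z=F$, such a point would be a local extremum of $F$ on $\Ss$.
Therefore $\theta-z$ lies strictly between $0$ and $k\pi=\pm\pi$ on
$D\cup Z^+\cup Z^-$. So $F\ne0$ there, and by symmetry $F\neq0$ on $D'$.
\end{proof}

Claim 2 gives $\Ss\cap H=X\cup Z$. Statement 1 now follows from
Lemma~\ref{two}. Statement 2 holds because $F\to0$ at infinity.

For statement 3, note first that $F$ has no critical points on $X$, since at
such a point $F^{-1}(0)$ would have at least two branches. Regard $F$ as a
proper map from $\Ss\setminus X$ to $(0,\pi)$. The surface $\Ss\setminus X$ has
Euler characteristic $2-2g$ and two annular ends, which are exchanged by
$\rho_X$. Thus $F$ tends to $0$ on one end and to $\pi$ on the other. If $\eps$
is a small regular value, $F^{-1}(\eps)$ is a union of circles in the first
end. As $F$ has no local extrema, none of these circles bounds a disk and no
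two bound an annulus. So $F^{-1}(\eps)$ is a single essential circle in that
end, and likewise for $F^{-1}(\pi-\eps)$. By the Poincar\'e--Hopf theorem,
\[
 2-2g=\chi\bigl(F^{-1}[\eps,\pi-\eps]\bigr)=-\sum_{\eps<F(p)<\pi-\eps}m(p).
\]
Now let $\eps\to0$.
\end{proof}

\stepcounter{theorem}
\subsection{Genus two, and hyperelliptic helicoids}

\begin{theorem}\label{automatic}
Let $\Ss$ be any genus-$g$ helicoid. Suppose that either
\begin{enumerate}[\upshape (a)]
\item $g\le2$ and $\Ss$ contains two straight lines, or
\item $\Ss$ is hyperelliptic and contains a straight line.
\end{enumerate}
Then after a similarity, $\Ss$ is symmetric, $\Ss\cap H=X\cup Z$, and
statements {\upshape 1--3} of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
Case (a) follows from Proposition~\ref{end}, Lemma~\ref{count} and
Theorem~\ref{main}.

In case (b) we use a theorem of Bernstein and Breiner \cite{BB2}: {\em the
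hyperelliptic involution of an embedded, hyperelliptic genus-$g$ helicoid is
the restriction of a rotation $\iota$ of $\RR^3$ by $\pi$.} Let $\rho$ be
rotation by $\pi$ about the given line. The holomorphic automorphisms of
$\overline\Ss$ that fix $\infty$ form a finite cyclic group, so $\iota$ is the
only involution among them. Hence $\rho\iota\rho=\iota$, and $\iota\rho$ is an
antiholomorphic involution of $\overline\Ss$. It fixes $\infty$, so it fixes a
curve. Since $\iota\rho$ is a nontrivial orientation-preserving isometry of
$\RR^3$, that curve lies in a line, and by analyticity $\Ss$ contains the whole
line. It is not the given line, because the fixed points of $\iota$ on $\Ss$
are isolated.

By Proposition~\ref{end} we may now assume that $\Ss$ is symmetric. By the
uniqueness just noted, $\iota=\rho_Y$. So $\Ss\cap Y$ has $2g+1$ points, $\Uu$
is disconnected by Lemma~\ref{count}, and Theorem~\ref{main} applies.
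\end{proof}

\begin{corollary}\label{lowgenus}
Every symmetric genus-two helicoid is hyperelliptic. A symmetric genus-three
helicoid satisfies \eqref{property} if and only if it is hyperelliptic.
\end{corollary}

\begin{proof}
By Theorem~\ref{automatic}, it is enough to show that $\Ss$ is hyperelliptic
if $g\le3$ and $\Uu$ is disconnected. Formula \eqref{RH} still holds, and now
$Q=D/\rho_Y$ is orientable. It has one boundary circuit, formed by the images
of $X^+$ and $Z^+$. If $Q$ has genus $q$, then $\chi(Q)=1-2q$ and \eqref{RH}
gives $g=n+4q$. Hence $n=g$, and $\rho_Y$ has $2g+2$ fixed points on
$\overline\Ss$.
\end{proof}

\section{Nonexistence of examples disconnected by one line}\label{oneline}

\begin{theorem}\label{neither}
If $\Ss$ is a symmetric genus-$g$ helicoid, then $\Ss\setminus Z$ and
$\Ss\setminus X$ are connected.
\end{theorem}

\begin{proof}
Suppose that $\Ss\setminus Z$ is disconnected. Then it has two components,
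each bounded by $Z$, and $\rho_Z$ exchanges them. A closed curve in one
component misses the other, so its winding number about $Z$ is zero. Hence
$F$ has a real-valued lift on the closure of one component. Extend it evenly
under $\rho_Z$ to a lift on $\Ss$. This lift has a limit at infinity, so it has
a maximum or a minimum, contrary to Lemma~\ref{F}.

Now suppose that $\Ss\setminus X$ is disconnected. Its two components contain
the halves $\{t>0\}$ and $\{t<0\}$ of the end. Let $c_R$ be the semicircle
$\{|\zeta|=R,\ t\ge0\}$, running from a point $(-r_R,0,0)$ to the point
$(r_R,0,0)$. Together with the segment of $X$ between these points, $c_R$
bounds a compact region of $\Ss$.

Let $K=(-y,x,1)$ be the Killing field of the screw motions of $H$, and let
$\nu$ be a unit normal field on $\Ss$. Since $\Ss$ is minimal, the flux form
\[
 \kappa(v)=\langle\nu\times K,v\rangle
\]
is closed. We compare it on the end with the exact form
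$|K|\,dr=\sqrt{1+r^2}\,dr$.

\smallskip
Claim: For one choice of $\nu$, $\int_{c_R}(\kappa-|K|\,dr)\to0$ as
$R\to\infty$.

\begin{proof}[Proof of Claim]
On the end, use the orthonormal frame
\[
 e_1=K/|K|,\qquad e_2=(\cos\theta,\sin\theta,0),\qquad e_3=e_1\times e_2,
\]
and write $\nu=\sum\nu_je_j$. For a tangent vector $v$ we have
$\langle e_2,v\rangle=dr(v)$ and $\langle e_3,v\rangle=r\,db(v)/|K|$. By
Proposition~\ref{end}, the metric is $\lambda|d\zeta|$ with $\lambda$
comparable to $\cosh s$, and hence to $|K|$. So the tangential part of $e_3$
has length $\delta\le|Db|/\lambda$, and $\nu_1^2+\nu_2^2=\delta^2$. Choose
$\nu$ so that $\nu_3>0$ near infinity. Since
\[
 \kappa(v)=|K|\bigl(\nu_3\,dr(v)-\nu_2\langle e_3,v\rangle\bigr),
\]
we get $\bigl|\kappa(v)-|K|\,dr(v)\bigr|\le2|K|\delta^2$ for unit tangent
vectors $v$. The integral in the claim is therefore at most
$C\int_{c_R}|Db|^2\,|d\zeta|=O(R^{-3})$ in absolute value.
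\end{proof}

By the claim and Stokes' theorem,
\[
 \int_{-r_R}^{r_R}\Bigl(\sqrt{1+x^2}-\kappa(\partial_x)\Bigr)\,dx\longrightarrow0,
\]
the integral being taken along $X$. The integrand is nonnegative because
$|\nu\times K|\le|K|=\sqrt{1+x^2}$. So it vanishes identically, which forces
$\nu\perp K$ along $X$. Thus $\Ss$ is tangent to $H$ all along $X$, and every
point of $X^+$ is a critical point of $F$. This contradicts Lemma~\ref{F}.
\end{proof}

\section{Least-area surfaces bounded by the axes}\label{barrier}

In this section $\Uu$ is disconnected, and $D$, $D'$ are as in
Lemma~\ref{two}. Let $\xx$ be the position vector, let $\Pi(\xx)=\xx/|\xx|$ be
radial projection to the unit sphere, and let $\BB$ be the closed ball of
radius $R$ about $O$. We call $(0,0,1)$ the north pole.

\stepcounter{theorem}
\subsection{The boundary curve}

\begin{lemma}\label{arc}
For $R$ large, $\partial\BB$ is transverse to $\Ss$ and meets the quadrant
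$\{t,s>0\}$ in one open arc $\gamma^+$, running from $X^+$ to $Z^+$. Near each
point of $\gamma^+$, $\Pi|_D$ is a diffeomorphism onto its image. It takes
$\gamma^+$ to a curve transverse to the meridians, and it takes $D\cap\BB$ to
the north side of that curve.
\end{lemma}

\begin{proof}
The function $b_s$ is odd in both $s$ and $t$. So by Proposition~\ref{end},
\[
 |b_s|\le C|\zeta|^{-2}\min(1,s,t)
\]
in the quadrant. As local coordinates on the northern hemisphere we use the
longitude $\theta$ and the function $\ell=\log(r/z)$, which decreases
northward. For $|\zeta|$ large,
\[
 \frac{\partial(\theta,\ell)}{\partial(t,s)}
 =(1+b_t)(\coth s+a_s)-b_s\Bigl(a_t-\frac1t\Bigr)>0.
\]
The function $|\xx|^2=r^2+t^2$ has positive $s$-derivative for $s>0$ and
equals $t^2$ for $s=0$. Hence $\partial\BB$ is transverse to $\Ss$, and
$\gamma^+$ is a graph $s=s_R(t)$, $0<t<R$, with $D\cap\BB$ below it. Moreover
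\[
 |s_R'|=\frac{|t+r^2a_t|}{r^2(\coth s+a_s)}\le C\Bigl(1+\frac ts\Bigr).
\]
So along $\gamma^+$ we have
$d\theta/dt=1+b_t+b_ss_R'=1+O(|\zeta|^{-1})>0$. Since the Jacobian is
positive, the side below $\gamma^+$ is mapped to the side of smaller $\ell$.
\end{proof}

The same statements hold for $\gamma^-=\rho_Y\gamma^+$, with south in place of
north. By the lemma, $\xx$ is transverse to $\Ss$ along $\gamma^+$. Let $W$ be
the component of $\RR^3\setminus\Ss$ into which it points there. Since
$\rho_YW=W$, it also points into $W$ along $\gamma^-$.

Orient $\Ss$ by the normal that points into $W$, and let $\Gamma$ be the
oriented boundary of $D\cap\BB$. It consists of $(X\cup Z)\cap\BB$ and the arcs
$\gamma^\pm$. It is smooth except at five {\em corners}: $O$ and the endpoints
of the arcs. Let $\Gamma^+$ be the closed subcurve formed by $\gamma^+$ and the
segments joining its endpoints to $O$. Since $\rho_Y$ preserves $D$ and its
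orientation,
\begin{equation}\label{orient}
\begin{aligned}
 &\text{on each of $X$ and $Z$, the two segments of $\Gamma$ are oriented}\\
 &\text{both toward $O$ or both away from $O$.}
\end{aligned}
\end{equation}

\stepcounter{theorem}
\subsection{The least-area surface falls into two pieces}

\begin{proposition}\label{bounds}
For $R$ large, $\Gamma^+$ is the boundary of an integral current supported in
$\overline W\cap\BB$.
\end{proposition}

We use the standard existence, monotonicity and interior regularity theory for
area-minimizing currents \cite{S}, and the boundary regularity theorem of
Hardt and Simon \cite{HS}:

\smallskip
{\em Let $T$ be an integral $2$-current in $\RR^3$ that is area-minimizing near
$p$, and suppose that near $p$ its boundary is a smooth embedded curve through
$p$ with multiplicity one. Then near $p$, either $T$ is a smooth embedded
surface with that boundary and with multiplicity one, or the support of $T$ is
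a smooth minimal surface without boundary.}

\begin{proof}[Proof of Proposition~\ref{bounds}]
Let $\Omega=\overline W\cap\BB$. Among the integral currents supported in
$\Omega$ with boundary $\Gamma$, of which $D\cap\BB$ is one, let $T$ have least
mass. Let $\Sigma$ be the support of $T$.

\smallskip
Claim 1: $T$ is locally area-minimizing in $\RR^3$. Away from the corners,
$\Sigma$ is a smooth embedded minimal surface with boundary $\Gamma$. Each
component of $\Sigma\setminus\Gamma$ is stable and is adjacent to $\gamma^+$ or
$\gamma^-$.

\begin{proof}[Proof of Claim 1]
A competitor for $T$ in a small ball $U$ has the form $T+\partial q$, where $q$
is an integer-valued BV function with compact support in $U$. Let $V$ be $W$ or
the interior of $\BB$. On $U\setminus V$ there is a unit vector field $\xi$ with
$\operatorname{div}\xi\ge0$ that is the outer normal along $\partial V$. For
$W$, take the normal to the foliation by translates of a small graphical piece
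of $\Ss$. For $\BB$, take $\xx/|\xx|$. By the divergence theorem applied to
$|q|\xi$, the outer trace of $|q|$ on $\partial V$ has integral at most
$|Dq|(U\setminus\overline V)$. Since $T$ is supported in $\overline V$, it
follows that replacing $q$ by $q1_V$ does not increase the mass of
$T+\partial q$. Doing this for both choices of $V$ gives a competitor supported
in $\Omega$. This proves the first assertion.

Thus $\Sigma\setminus\Gamma$ is a smooth minimal surface. Suppose that the
second alternative of Hardt and Simon holds at a point $p\in\Gamma$. Then
$\Sigma$ coincides with $\Ss$ near $p$, by the maximum principle. If
$p\in\gamma^\pm$, this contradicts $\Sigma\subset\BB$. If $p\in X\cup Z$, then
$\Sigma$ contains an open subset of $D'$. By unique continuation it contains
all of the unbounded set $D'$, which is again a contradiction.

By the maximum principle, each component of $\Sigma\setminus\Gamma$ lies in the
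interior of $\BB$, and lies either in $W$ or in $\Ss$. In both cases it is
stable, since stability can be tested with variations to one side. If a
component is adjacent to neither arc, its boundary lies in the plane
$\{y=0\}$, and so the component lies in that plane. It is then open and closed
in $\{y=0\}\setminus\Gamma$. This is impossible, because that set is connected
and unbounded.
\end{proof}

Let $\nu$ be the unit normal to $\Sigma$ given by the orientation of $T$, and
let $u=\langle\xx,\nu\rangle$. This is the Jacobi field generated by dilations:
$\Delta u+|A|^2u=0$. It is bounded, and it vanishes on the segments of
$\Gamma$. Wherever $u\ne0$, the map $\Pi|_\Sigma$ is an immersion.

\smallskip
Claim 2: $u>0$ on $\gamma^\pm$. Near each point of $\gamma^\pm$, $\Pi$ maps
$\Sigma$ and $D\cap\BB$ to the same side of the image of $\gamma^\pm$.

\begin{proof}[Proof of Claim 2]
Let $p\in\gamma^\pm$, and work in the plane through $p$ normal to the arc. Let
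$e$ be the unit vector in this plane that is tangent to $\partial\BB$ and
points into $W$. The directions that enter $\Omega$ form the sector between $e$
and the inward conormal of $D\cap\BB$. By the choice of $W$, the vector $-\xx$
is not in this closed sector. Hence the sector has angle less than $\pi/2$.
The inward conormal of $\Sigma$ lies in the sector, so both conormals have
positive $e$-component. This proves the second assertion and shows that
$u(p)\neq0$. The two surfaces induce the same orientation on the arc, so
$\langle\xx,\nu\rangle$ has the same sign at $p$ for both. For $D$ that sign is
positive.
\end{proof}

Claim 3: $u>0$ on $\Sigma\setminus\Gamma$.

\begin{proof}[Proof of Claim 3]
By the monotonicity formula, with its boundary term, the area of $\Sigma$
within distance $\eps$ of a corner is $O(\eps^2)$. So there are logarithmic
cutoff functions $\chi_j$ that vanish near the corners, equal $1$ at distance
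more than $1/j$ from them, and satisfy $\int|\nabla\chi_j|^2\to0$.

Let $v=\min(u,0)$, and let
$\mathcal Q(\phi,\psi)=\int\nabla\phi\cdot\nabla\psi-|A|^2\phi\psi$. The
function $\chi_jv$ vanishes on $\Gamma$, and integration by parts gives
\[
 \mathcal Q(\chi_jv,\chi_jv)=\int v^2|\nabla\chi_j|^2\longrightarrow0.
\]
By stability, $\mathcal Q$ is positive semidefinite. By the Cauchy--Schwarz
inequality, $\mathcal Q(v,\phi)=0$ for every smooth $\phi$ with compact support
in $\Sigma\setminus\Gamma$. So $v$ is a Jacobi field. By Claims 1 and 2 it
vanishes on an open subset of each component, and hence $v\equiv0$. Thus
$u\ge0$, and the strong maximum principle gives $u>0$.
\end{proof}

Claim 4: $y/|\xx|\to0$ as $\xx\to O$ in $\Sigma$.

\begin{proof}[Proof of Claim 4]
If not, then by monotonicity $T$ has a tangent cone $C$ at $O$ whose support is
not contained in $\{y=0\}$. The cone $C$ is area-minimizing, and its boundary
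is $X\cup Z$, oriented as in \eqref{orient}. Since $\Sigma\subset\overline W$,
the support of $C$ lies in a closed halfspace bounded by $\{y=0\}$, the tangent
plane to $\Ss$ at $O$.

Away from $X\cup Z$, the support is a smooth minimal cone, so it is locally
planar. It therefore contains a half-plane $P$ that meets $\{y=0\}$ exactly
along its edge, a line through $O$. The edge must be $X$ or $Z$, since otherwise
$P$ would continue across $\{y=0\}$ by interior regularity. For the same
reason, the first alternative of Hardt and Simon holds at each point of the
edge other than $O$. So along its two rays, $\partial C$ agrees with the
boundary of the oriented half-plane $P$. One ray is then oriented toward $O$
and the other away from $O$, contrary to \eqref{orient}.
\end{proof}

Claim 5: $\Sigma$ meets the plane $\{z=0\}$ only along $X$.

\begin{proof}[Proof of Claim 5]
Suppose that $p\in\Sigma$ has $z=0$ and $y>0$; the case $y<0$ is the same. Let
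$N=\Sigma\cap\{y>0\}$. This is a smooth surface whose boundary lies in
$\gamma^+\cup\gamma^-$. Let $E$ be the open hemisphere $\{y>0\}$ of the unit
sphere. The map $\Pi:N\to E$ is an immersion by Claims 2 and 3, and it is
proper by Claim 4. So a lift to $N$ of a path in $E$ can be continued uniquely
for as long as it does not reach $\partial N$.

No point of $\partial N$ lies over the equator. Hence the equatorial semicircle
of $E$ has a lift through $p$. From each point of this lift, lift the meridian
northward. The lift cannot reach $\gamma^-$, which lies in $\{z<0\}$. Nor can
it reach $\gamma^+$: its projection would arrive from the south, whereas by
Lemma~\ref{arc} and Claim 2, near any point of $\gamma^+$ the surface $N$
projects to the north side. So the lift continues along the whole open
meridian. In the same way the meridians lift southward.

These lifts are integral curves of a smooth vector field on the interior of
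$N$. Together they give a smooth map $\sigma$ from $E$ to the interior of $N$
with $\Pi\circ\sigma=\mathrm{id}$. The function $y\circ\sigma$ is positive.
Since $|\sigma|\le R$, it tends to $0$ at $\partial E$. So it is nonconstant
and has an interior maximum. But $\sigma$ is a local diffeomorphism and $y$ is
harmonic on $N$, a contradiction.
\end{proof}

By Claim 5, each component of $\Sigma\setminus\Gamma$ lies in $\{z>0\}$ or in
$\{z<0\}$. Let $T^+$ be the part of $T$ in $\{z>0\}$. By Stokes' theorem, using
the cutoffs $\chi_j$ at the corners, $\partial T^+$ is an integer combination
of the edges of $\Gamma$. It agrees with $\Gamma$ in $\{z>0\}$ and vanishes in
$\{z<0\}$. The only cycle of this kind is $\Gamma^+$.
\end{proof}

\section{Asymptotic behavior of genus-$g$ helicoids that contain two lines}
\label{asymptotics}

We deduce Proposition~\ref{end} from the following result of Meeks and
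P\'erez \cite[Theorem~1.1]{MP}; see also \cite{BB1}.

\smallskip
{\em After a similarity, a complete embedded minimal annulus with compact
boundary and infinite total curvature has a subend that is conformally
$\{|\zeta|\ge R_0\}$, with height differential and Gauss map
\[
 dh=\Bigl(1+\frac{\lambda}{\zeta-\mu}\Bigr)d\zeta,\qquad G=e^{i\zeta+f(\zeta)}.
\]
Here $\lambda$ and $\mu$ are constants, $f$ is holomorphic, and $f(\infty)=0$.}

\begin{proof}[Proof of Proposition~\ref{end}]
The result applies to the end of $\Ss$, because a complete embedded minimal
surface with one end and finite total curvature is a plane. The forms $dh$,
$G\,dh$ and $dh/G$ are holomorphic on $\Ss$, so they have no periods around the
end. In particular $\lambda=0$, and we may assume that $z=t$.

A primitive of $G\,dh$ on the end has a limit as $\zeta\to\infty$ in the sector
$\{s\ge|\zeta|/2\}$. Take the primitive for which the limit is $0$. Evaluate it
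at $\zeta$ by integrating along the ray from $\zeta$ with direction
$e^{i\pi/4}$ if $t\ge0$, or $e^{3i\pi/4}$ if $t<0$. The ray stays at distance at
least $|\zeta|/\sqrt2$ from $0$, so the primitive is $-ie^{i\zeta}A(\zeta)$ with
$A=1+O(|\zeta|^{-1})$. Hence $A$ is holomorphic at $\infty$. Likewise $dh/G$ has
a primitive $ie^{-i\zeta}B(\zeta)$, with $B$ holomorphic at $\infty$ and
$B(\infty)=1$.

By the Weierstrass representation,
$x+iy=\frac12\bigl(\overline{\int dh/G}-\int G\,dh\bigr)$. After a horizontal
translation and a rotation about $Z$, this becomes
\begin{equation}\label{w}
 x+iy=\tfrac12e^{it}\bigl(e^{s}\,\overline{B(\zeta)}-e^{-s}A(\zeta)\bigr).
\end{equation}

Let $L\subset\Ss$ be a line, and let $\rho$ be rotation by $\pi$ about $L$. It
acts on $\overline\Ss$ as an antiholomorphic involution fixing $\infty$, so
$z\circ\rho=O(|\zeta|)$. By \eqref{w}, an affine function on $\RR^3$ with this
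growth on $\Ss$ depends only on $z$. Hence $L$ is vertical or horizontal.

If $L$ is vertical, then $\rho$ is $\zeta\mapsto\bar\zeta+2is_0$ for some real
$s_0$, and $x+iy$ is constant on $\{s=s_0\}$. By \eqref{w}, $s_0=0$ and $L=Z$.

If $L$ is horizontal at height $t_0$, then $\rho$ is
$\zeta\mapsto2t_0-\bar\zeta$. It preserves $\{s=0\}$, along which $x+iy\to0$.
So $\rho$ preserves $Z$, and $L$ meets $Z$. Letting $s\to\infty$ in \eqref{w},
we see that $L$ is the ruling of $H$ at height $t_0$. There is at most one such
line. Indeed, two of them would give an automorphism $\zeta\mapsto\zeta+c$ of
infinite order fixing $\infty$, which is impossible since $g\ge1$.

So the two lines are $Z$ and a ruling of $H$. After a screw motion of $H$ and a
real translation of $\zeta$, the ruling is $X$. Since \eqref{w} vanishes for
$s=0$, we have $\overline{B(\zeta)}=A(\bar\zeta)$. Therefore
$x+iy=e^{it}e^{a+ib}\sinh s$, where
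\[
 e^{a+ib}=\frac{A(\bar\zeta)+A(\zeta)}2
          +\frac{A(\bar\zeta)-A(\zeta)}2\,\coth s .
\]
For $|s|\ge1$, the estimates on $a$ and $b$ follow from the expansion of $A$ at
$\infty$, which gives in particular
$A(\bar\zeta)-A(\zeta)=O(|s|\,|\zeta|^{-2})$. For $|s|\le1$, they follow on
writing the last term as
\[
 -\frac i2\,s\coth s\int_{-1}^1A'(t+i\tau s)\,d\tau .
\]
The formula shows that $a$ and $b$ are even in $s$. Their parities in $t$
express the symmetry $\rho_X$.
\end{proof}

\end{document}
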